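\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Hidden Conformal Invariance at a Strongly Random Critical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional localization problem that Hastings and Sondhi introduced as an example of a local critical theory without conformal invariance. We prove that its average correlation functions have a hidden conformal invariance. For all positive moments of the zero energy eigenfunction, the $n$-point function has a pointwise scaling limit. This limit is a conformally covariant, fully symmetric $(n+1)$-point function of a single operator, one copy of which sits at infinity. The operator has dimension $7/2$ and fuses with itself into itself. This accounts for the anomalous operator product expansion of the model, gives the dependence on the moments in closed form, and yields exact identities among multi-point functions.
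\end{abstract}
\maketitle

\section{Introduction}

At a critical point with local interactions, scale invariance usually comes with conformal invariance. Whether this survives an average over quenched disorder is still debated, notably for Anderson transitions \cite{kcgm,pg}.

An early counterexample was proposed by Hastings and Sondhi \cite{hs}. They constructed a three-dimensional Hamiltonian with a local distribution of disorder and an exact zero energy eigenfunction. They argued that the average two-point function of the density decays as $|x|^{-\sigma}$, and the three-point function as $|x|^{-\sigma}|y|^{-\sigma}$ for $|x|\ll|y|$. The first law suggests a scaling dimension $\sigma/2$, and the second a dimension $\sigma$. They concluded that conformal invariance breaks down, and read the power laws as corrections to scaling for an operator of dimension zero. They related $\sigma$ to a persistence exponent by $\sigma=\theta+1/2$, but computed neither. Their work continues to be cited for the loss of conformal invariance at strongly random fixed points \cite{pg}.

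We will prove that the model has an exact conformal symmetry, which is hidden because every correlation function contains one more operator than it appears to. The extra operator is at infinity, and it is the {\it same} operator as the others. The two-point function is thus a three-point function, and the dimension is $\sigma=7/2$.

Several earlier results are related. The one-dimensional version of the problem is solvable by Liouville quantum mechanics \cite{st,bf}. For logarithmically correlated disorder, it is familiar that conformal invariance of multifractal correlators requires a neutrality condition \cite{kcgm,pg}. Our disorder is instead L\'evy's Brownian field, whose invariance under inversion is classical \cite{hida,takenaka}. Molchan \cite{molchan} showed, to logarithmic accuracy, that its persistence exponent about an interior point is the dimension of space. With the heuristic relation of Ref.~\cite{hs}, this already suggests the value $7/2$.

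For fractional Brownian motion on the line, M\"onch \cite{monch} (for Hurst index below $1/2$) and Hashorva and Novikov \cite{hn} recently obtained sharp persistence asymptotics. Ref.~\cite{hn} decouples distant scales by a weighted coupling inequality and by moving the barrier. Our Lemmas 1--3 use the same strategy, in three dimensions and with several pinned points. To our knowledge, the multi-point scaling limits and their conformal symmetry are new.

We first illustrate the mechanism in one dimension, and then state the theorem. Next we write the correlation functions as partition functions of a pinned field above a wall, and factorize these into a hard wall amplitude and one factor for each operator. The symmetry is then read off from the hard wall amplitude. Three estimates used along the way are proved in an Appendix.

\section{Hidden Conformal Invariance in One Dimension}

This section is only motivation. For the Dirac equation with random mass, the random walk argument of Ref.~\cite{hs} gives, for well separated points $x_1<\dots<x_n$,
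\be
\overline{\rho(x_1)\cdots\rho(x_n)}\propto\prod_{i=1}^{n-1}|x_{i+1}-x_i|^{-3/2}.
\label{chain}
\ee
In any dimension, a composition $T$ of translations, rotations, dilatations and inversions obeys
\be
|Tx-Ty|=|T'(x)|^{1/2}\,|T'(y)|^{1/2}\,|x-y|,
\label{dist}
\ee
where $|T'|$ is the local scale factor. Eq.~(\ref{chain}) is not covariant under such maps, because the two end points occur in one factor and the other points in two.

Now close the chain into a ring with one more point $x_0$, by multiplying by $|x_1-x_0|^{-3/2}|x_0-x_n|^{-3/2}$. The result treats all $n+1$ points alike and is covariant with dimension $3/2$. Multiplying by $|x_0|^3$ and sending $x_0\to\infty$ returns Eq.~(\ref{chain}). In three dimensions we have no such product formula, but we will show that the same structure holds.

\section{The Model in Three Dimensions}

The Hamiltonian of Ref.~\cite{hs} is
\be
{\cal H}=\begin{pmatrix}0&(\partial_\mu-\partial_\mu\beta)^2\\(\partial_\mu+\partial_\mu\beta)^2&0\end{pmatrix},
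\ee
where $\beta$ has Gaussian weight $\exp[-\frac1{2g}\int(\partial^2\beta)^2]$. It has a zero energy eigenfunction with one nonzero component, $\psi=e^\beta$. We put $\phi=-2\beta$ and choose the unit of length so that $4g=1$. Then $\phi$ has action $\frac12\|\phi\|^2$, where $\|f\|^2=\int(\partial^2f)^2$. Precisely, $\phi$ is the continuous centered Gaussian field, defined up to a constant, with
\be
\overline{(\phi(x)-\phi(y))^2}=|x-y|/4\pi .
\ee
We normalize $\psi$ in any bounded region $\Lambda$ with piecewise smooth boundary that contains the ball $B_L=\{|x|<L\}$. The density is
\be
\rho(x)=e^{-\phi(x)}\Big/\int_\Lambda e^{-\phi}.
\ee
We write $x^*=x/|x|^2$, and $\sim$ means that the ratio of the two sides tends to one.

\medskip\noindent{\bf Theorem.} {\it Let $\Delta=7/2$. There are positive constants $I_q$, and positive, continuous, symmetric functions $G_n$ of $n$ distinct points, with $G_1=1$, such that the following hold.

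(a) As $L\to\infty$, $\overline{\rho(0)^q}/\overline{\rho(0)}\to I_q$ for each $q>0$. For all $q_1,\dots,q_n>0$, as $r\to\infty$ and $L/r\to\infty$,
\be
\overline{\prod_{i=1}^n\rho(rx_i)^{q_i}}\;\sim\;\overline{\rho(0)}\;\frac{\prod_i\Gamma(q_i)I_{q_i}}{\Gamma(\sum_iq_i)}\;\frac{G_n(x_1,\dots,x_n)}{r^{(n-1)\Delta}},
\label{main}
\ee
uniformly on compact sets of configurations of distinct points.

(b) There is a continuous function ${\cal G}_{n+1}$, symmetric in all $n+1$ of its arguments, such that
\begin{align}
G_n(x_1,\dots,x_n)&=\lim_{x_0\to\infty}|x_0|^{2\Delta}\,{\cal G}_{n+1}(x_0,\dots,x_n),\label{inf}\\
{\cal G}_{n+1}(Tx_0,\dots,Tx_n)&=\prod_{i=0}^n|T'(x_i)|^{-\Delta}\;{\cal G}_{n+1}(x_0,\dots,x_n)\label{cov}
\end{align}
for every conformal map $T$. In particular,
\be
G_n(0,x_2^*,\dots,x_n^*)=\prod_{i=2}^n|x_i|^{2\Delta}\;G_n(0,x_2,\dots,x_n).
\label{inv}
\ee

(c) As $\eta\to0$,
\be
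G_{k+n-1}(x_1+\eta z_1,\dots,x_1+\eta z_k,x_2,\dots,x_n)\sim\eta^{-(k-1)\Delta}\,G_k(z_1,\dots,z_k)\,G_n(x_1,\dots,x_n).
\label{ope}
\ee}

The functions $G_n$ depend neither on the $q_i$ nor on $\Lambda$. In particular $G_2=A|x_1-x_2|^{-7/2}$ with $A>0$, so $\sigma=7/2$ for all positive moments. If we write ${\cal G}_{n+1}=\langle O(x_0)\cdots O(x_n)\rangle$, then $A$ is the three-point coefficient of $O$, and part (c) is the fusion rule $O(x)O(0)\to A|x|^{-\Delta}O(0)$.

The essential point in (b) is the permutation symmetry. Any function covariant under similarities can be made conformally covariant by adding a point at infinity, but that point cannot in general be exchanged with the others. For $n\le3$, Eq.~(\ref{inv}) follows once $G_n$ is known to have degree $-(n-1)\Delta$. For $n\ge4$ it relates configurations of different shapes. For example, for a unit vector $e$,
\be
G_4(0,2e,3e,6e)=6^{-7/2}\,G_4(0,e,2e,3e).
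\ee

Part (c) also proves the observation of Ref.~\cite{hs}. The function $G_3$ is symmetric and of degree $-7$. If it were covariant by itself, it would diverge as $|x_1-x_2|^{-7/3}$ when two points meet, whereas it diverges as $|x_1-x_2|^{-7/2}$. The operator at infinity therefore cannot be omitted.

\section{Liouville Field Theory with Pinned Points}

Let $X=\{x_1,\dots,x_n\}$ be a set of {\it pins}, and let $\delta(x)$ be the distance from $x$ to $X$. Let $E_X$ be the average over the field conditioned to vanish on $X$. Conditioning reduces variances, so $E_X\phi(x)^2\le\delta(x)/4\pi$. With one pin at the origin, the covariance is
\be
K(x,y)=(|x|+|y|-|x-y|)/8\pi .
\label{K}
\ee
The conditional mean of the field, given its values at finitely many points $y_j$, is the {\it spline} through those values. This is a function ${\rm const}-\sum_ja_j|x-y_j|/8\pi$ with $\sum_ja_j=0$, and it is bounded and Lipschitz.

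We exponentiate the normalization as in Refs.~\cite{kmt,hs}. With $\phi(x_1)=0$, $Z=\int_\Lambda e^{-\phi}$ and $Q=\sum_iq_i$, we have $\Gamma(Q)Z^{-Q}=\int dc_1\,e^{-Qc_1}\exp(-e^{-c_1}Z)$. Conditioning on $c_i=c_1+\phi(x_i)$ gives
\be
\overline{\prod_i\rho(x_i)^{q_i}}=\frac1{\Gamma(Q)}\int d^nc\;e^{-\sum_iq_ic_i}\,\Psi_X(c),\qquad
\Psi_X(c)=p_X(c)\,E_X\exp\Big(-\int_\Lambda e^{-\phi-\bar c}\Big).
\label{liou}
\ee
Here $\bar c$ is the spline through the $c_i$, and $p_X(c)$ is the Gaussian density of the differences $\phi(x_i)-\phi(x_1)$ at the values $c_i-c_1$. We put $p(X)=p_X(0)$, which is symmetric in the pins, with $p=1$ for $n=1$. By Pr\'ekopa's theorem, that marginals of log-concave functions are log-concave \cite{bl}, $\Psi_X$ is log-concave in $c$.

The exponential potential acts as a wall. More generally, a {\it wall} will be a functional $U(\phi)=\int u(x,\phi(x))\,d^3x$, where $u$ vanishes outside finitely many bounded regions with boundaries of zero volume. On each region the wall is either {\it soft}, $u=e^{-\phi-\kappa(x)}$, or {\it hard}, $u=0$ for $\phi\ge-\kappa(x)$ and $u=\infty$ otherwise. The offset $\kappa$ is continuous on each region, and hard regions stay a positive distance from the pins.

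A {\it system} is a set of pins together with a wall. Its partition function is $Y[U]=E_Xe^{-U}$. We write $\langle\cdot\rangle$ for the average with weight $e^{-U}$, and $m(x)=\langle\phi(x)\rangle$.

We call a system {\it tame}, with constant $B$, if $U(t\delta^{1/2})\le B/t$ for all $t\ge1$. Hard walls with $\kappa\ge0$ are tame. Soft walls are tame with a constant depending only on $n$ and $\inf\kappa$, since $\int e^{-t\delta^{1/2}}\le Cn/t^6$. Tameness is preserved when part of the wall is deleted, and when $U$ is {\it lowered} to $U(\cdot+F)$ with $F\ge0$.

Let $f$ be smooth, with compact support avoiding the pins. Shifting the Gaussian field by $f$ gives the Cameron--Martin identity and its derivative,
\be
Y[U(\cdot+f)]=Y[U]\,\big\langle e^{\int\phi\,\partial^4f-\|f\|^2/2}\big\rangle,\qquad
\frac{d}{dt}\ln Y[U(\cdot+tf)]=\int m_t\,\partial^4f ,
\label{cm}
\ee
where $m_t$ is the mean field for the wall $U(\cdot+tf)$. For a soft wall, define the mean force $\mu(x)=\langle u(x,\phi(x))\rangle$. Direct differentiation gives, for any bounded $F$,
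\be
\frac{d}{dt}\ln Y[U(\cdot+tF)]=\int F\mu_t .
\label{force}
\ee
Comparing the two formulas, we obtain the equation of motion
\be
\mu=\partial^4m\qquad\text{away from the pins.}
\label{eom}
\ee

We need three estimates. In them, $C$ and $\alpha>0$ depend only on the numbers of pins and the tameness constants, and not on the positions of the pins. We write $\Omega(a,b)$ for the shell $a<|x|<b$. Its center may of course be moved to any point.

\medskip\noindent{\bf Lemma 1.} {\it In a tame system, $|m(x)|\le C\delta(x)^{1/2}$ and $\langle e^{-\phi(x)}\rangle\le e^{-m(x)+\delta(x)/8\pi}$. On any ball of radius $\ell$ that contains a pin, $\langle\sup\phi^2\rangle\le C\ell$. If the wall is soft, then for every $\ell>0$
\be
\int_{\ell\le\delta<2\ell}\mu\le C\ell^{-1/2}.
\label{fb}
\ee}

\noindent{\bf Lemma 2.} {\it Let $0\le a<b\le\infty$. Suppose that two tame systems each have a pin in $|x|\le a$, have no pins in $\Omega(a,b)$, and have the same wall in $\Omega(a,b)$. Then in this shell their mean fields obey
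\be
|m(x)-\tilde m(x)|\le C|x|^{1/2}\big[(a/|x|)^\alpha+(|x|/b)^\alpha\big].
\ee}

\noindent{\bf Lemma 3.} {\it Let $0\le a<b\le\infty$, with $a>0$ or $b<\infty$. For a given system, let ${\cal R}=Y[U]/Y[U^\circ]$, where $U^\circ$ is the wall with its part in $\Omega(a,b)$ deleted. If two systems satisfy the hypotheses of Lemma 2 for the larger shell $\Omega(a/M,bM)$, and $M\ge C$, then
\be
|\ln{\cal R}-\ln\tilde{\cal R}|\le CM^{-\alpha/2}.
\ee}

Thus the cost of a piece of wall does not depend on what happens at distant scales, however many scales the piece itself covers.

We will also use an elementary fact. Let $D$ be a compact set avoiding $X$, and the closure of its interior. Taking $f=1$ on $D$ in the Cameron--Martin identity shows that the law of $\min_D\phi$ is equivalent to all its translates. It therefore has no atoms, and $\min_D\phi>0$ has positive probability. Now place the pins at $rX$ and a soft wall with bounded offset on $rD$. By scaling, the wall becomes $r^3\int_De^{-r^{1/2}\phi-\kappa}$. As $r\to\infty$ this tends to $0$ if $\min_D\phi>0$ and to $\infty$ if $\min_D\phi<0$. So {\it on a fixed region of this kind, the rescaled soft wall converges to the hard wall with $\kappa=0$}. Partition functions and mean fields converge by dominated convergence.

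\section{Hard Walls and Persistence}

In this section all walls are hard, with $\kappa=0$. Let $J(t)$ be the probability that the field pinned at the origin is nonnegative on $\Omega(1,t)$. By scaling, the same number applies to $\Omega(a,at)$.

Take a wall on $\Omega(1/t,s)$ and delete its part in $\Omega(1,s)$. The cost is ${\cal R}=J(st)/J(t)$. By Lemma 3, $\ln{\cal R}$ converges as $t\to\infty$, uniformly in $s\ge1$. The limit of ${\cal R}$ is multiplicative and monotone in $s$, so it equals $s^{-\theta}$ for some $\theta\ge0$. The uniformity in $s$ says that $\ln[t^\theta J(t)]$ satisfies the Cauchy criterion. Hence
\be
J(t)\sim J_\infty t^{-\theta},\qquad 0<J_\infty<\infty .
\label{J}
\ee

For several pins, let $H_X(\epsilon_0,\dots,\epsilon_n)$ be the probability that the field pinned on $X$ is nonnegative on the region
\be
|x|\le1/\epsilon_0,\qquad |x-x_i|\ge\epsilon_i\quad(i=1,\dots,n).
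\label{holes}
\ee
Suppose that the ball of radius $M\epsilon_i$ about $x_i$ meets no other boundary of this region. Compare with a single pin at $x_i$ and a wall extending out to that radius. Lemma 3 shows that replacing $\epsilon_i$ by $\epsilon_i/s$ multiplies $H_X$ by $J(Ms)/J(M)$, up to a relative error $O(M^{-\alpha/2})$. For large $M$ this factor is $s^{-\theta}(1+o(1))$, uniformly in $s\ge1$. The same argument applies to the outer radius. By the Cauchy criterion,
\be
H_X(\epsilon_0,\dots,\epsilon_n)\sim h(X)\prod_{i=0}^n\epsilon_i^{\theta},\qquad 0<h(X)<\infty .
\label{H}
\ee
For $n=1$, $h=J_\infty$. For $n\ge2$, the relative error tends to zero, uniformly in $X$, when $\epsilon_0\max_j|x_j|$ and all the ratios $\epsilon_i/\min_{j\ne i}|x_i-x_j|$ tend to zero. Each $H_X$ is continuous in $X$, because the minimum of the field has no atom. So $h$ is continuous as well.

The function $h$ is symmetric and invariant under rotations and reflections. It is translation invariant, since a shifted outer ball lies between two concentric ones whose radii have a ratio tending to one. Scaling in Eq.~(\ref{H}) and in the Gaussian density gives
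\be
h(sX)=s^{-(n-1)\theta}h(X),\qquad p(sX)=s^{-(n-1)/2}p(X).
\label{scal}
\ee

\section{Average Correlation Functions}

We now prove part (a). We begin with a single pin at the origin, and define
\be
y_\Lambda(c)=E_{\{0\}}\exp\Big(-\int_\Lambda e^{-\phi-c}\Big).
\ee
We write $y_r(c)$ when $\Lambda=B_r$. We claim that, for fixed $s>0$ and $c$,
\be
\frac{y_{sr}(0)}{y_r(0)}\to s^{-\theta}\quad(r\to\infty),\qquad
\frac{y_\Lambda(c)}{y_\Lambda(0)}\to R(c)\in(0,\infty)\quad(L\to\infty).
\label{one}
\ee

For the first claim it is enough to take $s>1$. By Lemma 3, the ratio changes by a factor $1+O(M^{-\alpha/2})$ if both walls are deleted inside $B_{r/M}$. The new ratio tends to $J(sM)/J(M)$ as $r\to\infty$, and we then let $M\to\infty$.

For the second, reset the offset from $c$ to $0$ outside $B_\ell$. By Eqs.~(\ref{force}) and (\ref{fb}), this changes $\ln y_\Lambda(c)$ by $O(\ell^{-1/2})$, uniformly in $\Lambda$. The resulting wall differs from that of $y_\Lambda(0)$ only inside $B_\ell$. By Lemma 3, the ratio of their partition functions becomes independent of $\Lambda$ as $L/\ell\to\infty$. The Cauchy criterion gives the claim.

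Next we check that $e^{-qc}R(c)$ is integrable for every $q>0$. The slope $N=\partial_c\ln y_\Lambda(c)$ is the total force $\int\mu$. For $c\ge0$ the walls are uniformly tame. Splitting the integral at $|x|=\ell$ and using Lemma 1 gives $N\le C\ell^{-1/2}+C_\ell e^{-c}$. So $N\to0$ as $c\to+\infty$, uniformly in $\Lambda$. For any $c$, Gaussian integration by parts gives $m(x)=\int K(x,y)\mu(y)\,d^3y\le N|x|/4\pi$. Jensen's inequality on $B_1$ then gives $N\ge e^{-c}|B_1|e^{-N/4\pi}$. So $N\to\infty$ as $c\to-\infty$, again uniformly. Thus $e^{-qc}R(c)$ decays exponentially in both directions.

If log-concave functions converge pointwise to a positive integrable limit, their integrals converge too. (Concave functions converge locally uniformly, and concavity then supplies a common exponential bound.) Eq.~(\ref{liou}) with $n=1$ therefore gives
\be
\overline{\rho(0)}\sim y_\Lambda(0)\int e^{-c}R\,dc,\qquad
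\Gamma(q)I_q=\frac{\int e^{-qc}R\,dc}{\int e^{-c}R\,dc}.
\label{Iq}
\ee

We turn to pins at $rX$, with $c_1,\dots,c_n$ fixed. Choose $\ell$ smaller than half the distance between any two points of $X$. Replace the offset $\bar c$ by the offset $\kappa$ that equals $c_i$ within a distance $r\ell$ of $rx_i$ and vanishes elsewhere. The spline depends only on $x/r$, so $|\bar c-\kappa|\le C_{X,c}\min(\delta/r,1)$. By Eqs.~(\ref{force}) and (\ref{fb}), the replacement changes $\ln Y$ by $O(r^{-1/2})$.

Now delete the wall, one piece at a time, within a distance $r\epsilon$ of each pin and outside $B_{r/\epsilon}$. We evaluate the costs with Lemma 3, taking $M$ of order $1/\epsilon$.

For the piece around $rx_i$, we compare with a single pin and a wall of offset $c_i$ on a ball of radius $r\ell$. In that system the cost is $y_{r\ell}(c_i)$ divided by the partition function of a soft wall on $\Omega(r\epsilon,r\ell)$, which tends to $J(\ell/\epsilon)$. For the outer piece, we compare with a single pin at the origin and a wall of offset $0$ on $\Lambda$. In that system the cost is $y_\Lambda(0)/y_{r/\epsilon}(0)$. The wall that remains after all the deletions converges to the hard wall on the region (\ref{holes}). Hence
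\be
E_{rX}\exp\Big(-\int_\Lambda e^{-\phi-\bar c}\Big)\approx H_X(\epsilon,\dots,\epsilon)\;\frac{y_\Lambda(0)}{y_{r/\epsilon}(0)}\;\prod_{i=1}^n\frac{y_{r\ell}(c_i)}{J(\ell/\epsilon)} .
\ee
Here the relative error vanishes if we first let $r$ and $L/r$ tend to infinity and then let $\epsilon\to0$.

On inserting Eqs.~(\ref{J}), (\ref{H}) and (\ref{one}), all powers of $\epsilon$ and $\ell$ cancel. Also $p_{rX}(c)\sim r^{-(n-1)/2}p(X)$. We obtain
\be
\Psi_{rX}(c)\sim y_\Lambda(0)\left[\frac{y_r(0)}{r^{1/2}J_\infty}\right]^{n-1}\frac{p(X)h(X)}{J_\infty}\prod_{i=1}^nR(c_i).
\label{Psi}
\ee
Each step holds equally if $X$ depends on $r$ and converges to a configuration of distinct points. The convergence is therefore uniform on compact sets. By log-concavity, we may integrate Eq.~(\ref{Psi}) against $e^{-q_ic_i}$ over some or all of the $c_i$. With Eq.~(\ref{Iq}), this gives Eq.~(\ref{main}) with $G_n$ replaced by
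\be
\lambda_r^{\,n-1}\,\frac{p(X)h(X)}{J_\infty},\qquad \lambda_r=\frac{r^3y_r(0)}{J_\infty}\int e^{-c}R\,dc .
\ee

It remains to show that $\lambda_r$ has a positive limit, and to find $\theta$. Both follow from the equation of motion. Take one pin at the origin and a wall of offset $0$ on $\Lambda$. Its mean force is $\mu(x)=y_\Lambda(0)^{-1}\int dc\,e^{-c}\,\Psi_{\{0,x\}}(0,c)$. By Eqs.~(\ref{Psi}) and (\ref{scal}), locally uniformly in $x\ne0$,
\be
r^{7/2}\mu(rx)\sim\lambda_r\,\frac{p(\{0,e\})\,h(\{0,e\})}{J_\infty}\;|x|^{-\theta-1/2},
\label{mu1}
\ee
where $e$ is a unit vector.

We compute the same quantity from the mean field. Let $m_M$ be the mean field for a hard wall on $\Omega(1/M,M)$. By Lemma 2, $m_M$ has a limit as $M\to\infty$, and a dilated shell gives the same limit. By rotation and scale invariance, the limit is $m_*|x|^{1/2}$ for a constant $m_*$.

This constant is positive. Take a smooth $f\ge0$ with $f(e)=1$ and compact support avoiding the origin. For the hard wall, Eq.~(\ref{cm}), Jensen's inequality and Lemma 1 give $Y[U(\cdot-f)]/Y[U]\ge e^{-C}$, uniformly in $M$. This ratio is the conditional probability that $\phi\ge f$ on the shell. So $m_M(e)\ge e^{-C}$.

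By Lemma 2 again, restricting the soft wall to $\Omega(r/M,rM)$ changes $r^{-1/2}m(rx)$ by $O(M^{-\alpha})$ at fixed $x$. After the restriction, $r^{-1/2}m(rx)\to m_M(x)$. Hence $r^{-1/2}m(rx)\to m_*|x|^{1/2}$, and Lemma 1 provides a dominating bound. Eq.~(\ref{eom}) now gives, in the sense of distributions on $x\ne0$,
\be
r^{7/2}\mu(rx)\to m_*\,\partial^4|x|^{1/2}=\tfrac9{16}\,m_*\,|x|^{-7/2}.
\label{mu2}
\ee
Comparing Eqs.~(\ref{mu1}) and (\ref{mu2}), we find that $\lambda_r\to\lambda\in(0,\infty)$ and that $\theta=3$. This proves part (a), with
\be
G_n(X)=\lambda^{n-1}\,\frac{p(X)h(X)}{J_\infty},\qquad A=\tfrac9{16}\,m_* .
\label{G}
\ee
By Eq.~(\ref{scal}), $G_n$ is homogeneous of degree $-(n-1)\Delta$.

\section{Conformal Invariance and the Operator Product Expansion}

The soft wall is not conformally invariant, but Eq.~(\ref{G}) expresses $G_n$ through the hard wall alone. Put $x_1=0$ and $X^*=\{0,x_2^*,\dots,x_n^*\}$. Since $|x^*-y^*|=|x-y|/(|x||y|)$, Eq.~(\ref{K}) gives
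\be
|x|\,|y|\,K(x^*,y^*)=K(x,y).
\ee
So for the field pinned at the origin, $\phi^*(x)=|x|\phi(x^*)$ has the same law as $\phi$. This map sends the field pinned on $X$ to the field pinned on $X^*$, and it preserves the sign of the field.

Since $\phi^*(x_i^*)=\phi(x_i)/|x_i|$, the Gaussian densities are related by
\be
p(X^*)=p(X)\prod_{i\ge2}|x_i| .
\ee
In the region (\ref{holes}), the inversion exchanges the hole at the origin with the exterior, that is, $\epsilon_1$ with $\epsilon_0$. Any other hole goes to a ball lying between the two balls about $x_i^*$ of radii $\epsilon_i|x_i|^{-2}(1\pm O(\epsilon_i))$. The probability $H$ is monotone in the region. Eq.~(\ref{H}) contains $\epsilon_0$ and $\epsilon_1$ with the same exponent, so
\be
h(X^*)=h(X)\prod_{i\ge2}|x_i|^{2\theta}.
\ee
As $1+2\theta=2\Delta$, the product of the last two equations is Eq.~(\ref{inv}).

We now define
\be
{\cal G}_{n+1}(x_0,\dots,x_n)=\prod_{i=1}^n|x_i-x_0|^{-2\Delta}\;G_n\big((x_1-x_0)^*,\dots,(x_n-x_0)^*\big).
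\label{def}
\ee
The arguments of $G_n$ are at mutual distances $|x_i-x_j|/(|x_i-x_0||x_j-x_0|)$, and $G_n$ depends only on these distances. Homogeneity and continuity give Eq.~(\ref{inf}). By Eq.~(\ref{dist}), a conformal map multiplies all the distances by $1/|T'(x_0)|$, so $G_n$ acquires a factor $|T'(x_0)|^{(n-1)\Delta}$. The prefactor acquires $\prod_{i\ge1}|T'(x_i)T'(x_0)|^{-\Delta}$. Together these give Eq.~(\ref{cov}).

Eq.~(\ref{def}) is symmetric in $x_1,\dots,x_n$. Exchanging $x_0$ and $x_1$ produces a second covariant function, so the ratio of the two is conformally invariant. We may evaluate it at $x_1=0$ and $x_0\to\infty$. After multiplication by $|x_0|^{2\Delta}$, the first function tends to $G_n(0,x_2,\dots,x_n)$. The second tends to $\prod_{i\ge2}|x_i|^{-2\Delta}G_n(0,x_2^*,\dots,x_n^*)$. These are equal by Eq.~(\ref{inv}), which proves part (b).

For part (c) we may assume $k,n\ge2$ and $x_1=0$. Let ${\cal Z}=\{z_1,\dots,z_k\}$ and $X_\eta=\eta{\cal Z}\cup\{x_2,\dots,x_n\}$. Take holes of radius $\eta\epsilon$ about the points of $\eta{\cal Z}$, holes of radius $\epsilon$ about the other pins, and outer radius $1/\epsilon$. Below, $\approx$ means that the relative error vanishes if first $\eta\to0$ and then $\epsilon\to0$. By the uniformity of Eq.~(\ref{H}),
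\be
H_{X_\eta}\approx h(X_\eta)\,(\eta\epsilon)^{3k}\epsilon^{3n}.
\label{o1}
\ee

By Eq.~(\ref{K}), the covariance of $\eta^{-1/2}[\phi(\eta z)-\phi(0)]$ with $\phi(x)-\phi(0)$ is $O(\eta^{1/2})$. As $\eta\to0$ these two fields therefore converge jointly to independent copies of the field. It follows that
\be
p(X_\eta)\sim\eta^{-(k-1)/2}\,p({\cal Z})\,p(X).
\label{o2}
\ee
It also follows that the pinned field converges, on the two scales, to independent fields pinned on ${\cal Z}$ and on $X$.

Delete the wall in the neck $\Omega(\eta/\epsilon,\epsilon)$. By this independence, the remaining partition function tends to $H_{\cal Z}(\epsilon,\dots,\epsilon)H_X(\epsilon,\dots,\epsilon)$. To find the cost of the neck, apply Lemma 3 with $M=\epsilon^{-1/2}$. We compare with a single pin and a wall on $\Omega(\eta/\epsilon^{3/2},\epsilon^{1/2})\cup\Omega(\eta/\epsilon^{1/2},\epsilon^{1/2})=\Omega(\eta/\epsilon^{1/2},\epsilon^{1/2})$. Deleting the neck from that system leaves two shells, which again become independent. So the cost is
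\be
{\cal R}\approx\frac{J(\epsilon/\eta)}{J(\epsilon^{-1/2})^2}\approx\frac{\eta^3}{J_\infty\epsilon^6}.
\ee
Therefore $H_{X_\eta}\approx h({\cal Z})h(X)\,\epsilon^{3k+3n}\eta^3/J_\infty$. Comparison with Eq.~(\ref{o1}) gives $h(X_\eta)\sim\eta^{-3(k-1)}h({\cal Z})h(X)/J_\infty$. With Eqs.~(\ref{o2}) and (\ref{G}), this is Eq.~(\ref{ope}). The theorem is proved.

\section{Conclusion}

The scaling limits of the average correlation functions in this model are conformally covariant functions of one operator $O$. That operator marks a point where the field touches the wall. The Brownian field $\phi$ has dimension $-1/2$, and grows more slowly than a general field of that dimension would. In this sense it is already pinned at infinity, which is the origin of the extra operator. The fusion rule found in Ref.~\cite{hs} is correct, and it gives the true dimension of $O$. What fails is the inference of a dimension $\sigma/2$ from the two-point function.

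Eq.~(\ref{eom}) explains the value of the dimension: $O$ is the force $\partial^4\phi$, so $\Delta=4-1/2$. The two dimensions add up to three. This is the shadow relation that an equation of motion also imposes in the long-range Ising model \cite{prrz}. For the Brownian path above a hard wall, the corresponding identity is Zambotti's integration by parts formula \cite{zambotti}.

We have not found $m_*$, or $G_n$ for $n\ge3$, in closed form, and we have established only the leading term of the operator product expansion. Our results do not concern typical correlations or nonzero energy. They do suggest that an apparent breakdown of conformal invariance at other strongly random critical points should be tested against Eq.~(\ref{inv}), which first gives information at the level of four-point functions.

\section{Appendix: Proofs of the Lemmas}

{\it A coupling.} We drive two Langevin equations with the same noise, as in Ref.~\cite{fs}. Given two systems, we first regularize their walls. We replace $u(x,\cdot)$ by its Moreau--Yosida envelope, which is convex, has a Lipschitz derivative, and increases to $u$ as the regularization is removed. We then replace the integral by a Riemann sum, on the same grid for both systems. Since $0\le e^{-U}\le1$, all moments converge when these two steps are undone. It suffices to prove inequalities between moments with constants independent of the regularization.

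Let $\{y_j\}$ consist of the grid points and all the pins. The Gaussian field is the spline through its values $s_j$ at these points, plus an independent field that vanishes there. The $s_j$ have action $\frac12s\cdot Ps$, where the matrix $P$ is defined by $\partial^4({\rm spline})=\sum_j(Ps)_j\,\delta^{3}(x-y_j)$. In each system we hold the pinned values at zero and let the others evolve by
\be
ds_j=-(Ps)_j\,dt-u_j'(s_j)\,dt+\sqrt2\,d{\cal B}_j ,
\ee
with the same Brownian motions ${\cal B}_j$, starting from equilibrium.

Put $w=\tilde s-s$. Consider a site that is pinned in neither system, and at which $\tilde u_j(\cdot)=u_j(\cdot+F_j)$. Since $u_j'$ is nondecreasing,
\be
\tfrac12\,\tfrac{d}{dt}(w_j+F_j)^2\le-(w_j+F_j)(Pw)_j .
\ee
Average the joint law over a long time interval and take a limit point. The marginals are fixed, so limit points exist and second moments converge. We obtain a coupling of the two equilibrium laws, with expectation $E$, such that $E[(w_j+F_j)(Pw)_j]\le0$ at all such sites.

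Adding the same independent field to both splines, we have $\tilde\phi-\phi=w(x)$, the spline through the $w_j$. Let $\zeta$ be a weight that vanishes at all the other sites. Multiplying by $\zeta(y_j)^2$ and summing gives
\be
E\int\partial^2\big[\zeta^2(w+F)\big]\,\partial^2w\le0 .
\label{key}
\ee
For the weights below, the integrations by parts produce no boundary terms. At a pin, $w$ is Lipschitz and vanishes. At infinity, $w$ is bounded and its $j$th derivatives are $O(|x|^{-j})$.

\medskip
{\it A weighted inequality.} Where $\zeta>0$, put $\chi=\ln\zeta$ and $\Theta=|\nabla\chi|^4+|\nabla\nabla\chi|^2$. Then
\be
\zeta^{\mp1}\partial^2(\zeta^{\pm1}v)=(\partial^2v+|\nabla\chi|^2v)\pm(2\nabla\chi\cdot\nabla v+v\,\partial^2\chi).
\ee
One integration by parts and the Cauchy--Schwarz inequality give
\be
\int|\nabla\chi|^2|\nabla v|^2\le2\|v\|\Big(\int\Theta v^2\Big)^{1/2}+4\int\Theta v^2 .
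\ee
Combining these, we find
\begin{align}
\int\partial^2(\zeta v)\,\partial^2(v/\zeta)&\ge\tfrac12\|v\|^2-C\int\Theta v^2,\label{w1}\\
\int\zeta^{\mp2}\big[\partial^2(\zeta^{\pm1}v)\big]^2&\le C\|v\|^2+C\int\Theta v^2.\label{w2}
\end{align}
If $v$ vanishes on $X$ and grows sublinearly, we also have
\be
\int v^2/\delta^4\le16n\|v\|^2,\qquad v(x)^2\le\delta(x)\|v\|^2/4\pi .
\label{hardy}
\ee
The first inequality follows by applying Hardy's inequality twice about each pin: $\int v^2/|x|^4\le4\int|\nabla v|^2/|x|^2\le16\|v\|^2$. The second follows by writing $v(x)-v(x_i)$ as a Coulomb integral of $\partial^2v$ and using the Cauchy--Schwarz inequality.

\medskip
{\it Proof of Lemma 1.} Fix $x_0\notin X$. Let $\hat\delta=(\sum_i|x-x_i|^{-2})^{-1/2}$, a smooth function comparable to $\delta$, and take
\be
\zeta(x)=\left[\frac{\hat\delta(x)\,\delta(x_0)}{|x-x_0|^2+\delta(x_0)^2}\right]^\alpha,\qquad F=t\,\hat\delta^{1/2}\zeta^{-1/2}.
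\label{zeta}
\ee
Since $\delta(x)\le|x-x_0|+\delta(x_0)$, we have $\zeta\le C$, $\zeta(x_0)\ge1/C$, and $\Theta\le C\alpha^2/\delta^4$. We fix $\alpha$ so small that, by Eq.~(\ref{hardy}), the last term in Eq.~(\ref{w1}) is at most $\frac14\|v\|^2$.

Moreover, $\int\zeta/\delta^3\le C$. To see this, use $\delta^{-3}\le\sum_i|x-x_i|^{-3}$. With $\xi=|x-x_i|/|x_0-x_i|$ we have $\zeta\le C\min(\xi,1/\xi)^\alpha$, so each term is bounded by a multiple of $\int\min(\xi,1/\xi)^\alpha\,d\xi/\xi$. It follows that $\|\zeta F\|^2\le Ct^2\int\zeta/\delta^3\le Ct^2$.

Couple the given system to the one with the same pins and the lowered wall $U(\cdot+F)$, and put $v=\zeta w$. Eq.~(\ref{key}) reads
\be
E\int\partial^2(\zeta v)\,\partial^2(v/\zeta)\le-E\int\partial^2(\zeta\cdot\zeta F)\,\partial^2(v/\zeta).
\ee
By Eqs.~(\ref{w1})--(\ref{hardy}), this gives $\frac14E\|v\|^2\le C\|\zeta F\|\,E\|v\|$, and so $E\|v\|^2\le Ct^2$. Evaluating $v$ at $x_0$ with Eq.~(\ref{hardy}),
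\be
|m(x_0)-\tilde m(x_0)|\le Ct\,\delta(x_0)^{1/2}.
\ee

The lowered wall is rarely felt. Cover the complement of $X$ by Whitney cubes, whose sides are comparable to their distance from $X$. On each cube, Kolmogorov's continuity estimate gives $E_X\sup\phi^2\le C\delta$, and $\zeta$ varies by a bounded factor. Summing over the cubes, $E_X\sup(\phi/F)^2\le Ct^{-2}\int\zeta/\delta^3\le Ct^{-2}$. Fix $t$ to be a large constant. Then with probability at least $1/2$ we have $\phi\ge-F/2$ everywhere, and on this event $U(\phi+F)\le U(F/2)\le1$ by tameness. So the lowered system has partition function at least $1/(2e)$, and $|\tilde m(x_0)|\le2e\,E_X|\phi(x_0)|\le C\delta(x_0)^{1/2}$. This proves the bound on $m$.

We next use the Brascamp--Lieb inequality (Theorem 5.1 of Ref.~\cite{bl}). It states that multiplying a Gaussian measure by a log-concave weight, and normalizing, does not increase any centered absolute moment of order at least one of a linear functional. Thus $\phi-m$ obeys the Gaussian moment bounds on its increments and vanishes at the pins. Kolmogorov's estimate then gives the bound on $\langle\sup\phi^2\rangle$. The same inequality, with the extra log-concave weight $e^{-\tau\phi(x)}$, gives $\partial_\tau^2\ln\langle e^{-\tau\phi(x)}\rangle\le\delta(x)/4\pi$, and hence the exponential bound.

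Finally, the set $\ell\le\delta<2\ell$ meets at most $C$ Whitney cubes. For each of them, test Eq.~(\ref{eom}) against a nonnegative bump of size $\ell$ that equals one on the cube. The force on the cube is at most $C\ell^3\ell^{-4}\ell^{1/2}$, which proves Eq.~(\ref{fb}).

\medskip
{\it Proof of Lemma 2.} We may take $0<a<b<\infty$, since the other cases follow by taking limits. In the shell, $\delta(x)\le2|x|$ for both systems, so $\langle\phi(x)^2\rangle\le C|x|$ by Lemma 1. This already proves the claim unless the point in question, $x_0$, lies in $\Omega(2a,b/2)$.

Let $\omega$ be a smooth radial cutoff, supported in the closure of $\Omega(a,b)$ and equal to one on $\Omega(2a,b/2)$, whose $j$th derivatives are $O(|x|^{-j})$. Let $\zeta_0$ be the weight (\ref{zeta}) for $X=\{0\}$. Take $\zeta=\omega^2\zeta_0$, $F=0$ and $v=\zeta w$. The factor $\omega^2$ absorbs the singularities of $\nabla\ln\omega$, and
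\be
\Theta v^2\le C\alpha^2\,v^2/|x|^4+C\,\zeta_0^2\,w^2/|x|^4 ,
\ee
where the last term is present only on $\Omega(a,2a)\cup\Omega(b/2,b)$. The first term is absorbed by Eq.~(\ref{hardy}). Eqs.~(\ref{key}) and (\ref{w1}), with $Ew^2\le2\langle\phi^2\rangle+2\langle\tilde\phi^2\rangle$, then give
\be
E\|v\|^2\le C\big[(a/|x_0|)^{2\alpha}+(|x_0|/b)^{2\alpha}\big].
\ee
Since $v(0)=0$ and $v(x_0)=w(x_0)$, the second inequality of Eq.~(\ref{hardy}) proves the lemma.

\medskip
{\it Proof of Lemma 3.} Let $f\ge0$ be smooth, supported in $\Omega(1/2,4)$, and equal to one on $\Omega(1,2)$. Put $f_j(x)=2^{j/2}f(x/2^j)$. Let ${\cal N}$ be the set of integers $j$ for which $\Omega(2^j,2^{j+1})$ meets $\Omega(a,b)$. For $j\in{\cal N}$, let $\gamma_j\ge1$ be the distance from $j$ to the integers outside ${\cal N}$. We lower the walls of both systems by
\be
F=t\sum_{j\in{\cal N}}\gamma_jf_j,\qquad t=M^{\alpha/2}.
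\ee

All the intermediate systems, lowered by a fraction of $F$, are tame and satisfy the hypotheses of Lemma 2. On the support of $f_j$ their mean fields therefore differ by at most $C2^{j/2}M^{-\alpha}2^{-\alpha\gamma_j}$. Also $\int|\partial^4f_j|=C2^{-j/2}$. By Eq.~(\ref{cm}), the values of $\ln(Y[U(\cdot+F)]/Y[U])$ in the two systems differ by at most
\be
CtM^{-\alpha}\sum_j\gamma_j2^{-\alpha\gamma_j}\le CM^{-\alpha/2}.
\ee
Here we used that $\gamma_j$ takes each value at most twice. If ${\cal N}$ is infinite, we apply Eq.~(\ref{cm}) to partial sums and use monotone convergence. The same bound holds with $U^\circ$ in place of $U$.

It remains to compare the lowered walls within each system. With $V=U-U^\circ$,
\be
\frac{Y[U(\cdot+F)]}{Y[U^\circ(\cdot+F)]}=\big\langle e^{-V(\phi+F)}\big\rangle\le1 ,
\ee
where the average is taken with the tame wall $U^\circ(\cdot+F)$. By Lemma 1 and Chebyshev's inequality, $\phi\ge-F/2$ throughout $\Omega(a,b)$ except with probability at most $C\sum_j(t\gamma_j)^{-2}\le C/t^2$. In this shell $F/2\ge t\delta^{1/2}/4$, so on that event tameness gives $V(\phi+F)\le C/t$. The ratio is therefore $1-O(M^{-\alpha/2})$ in both systems. Together with the two preceding bounds, this proves the lemma.

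\end{document}
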